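\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FB}{\mathbf{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\epsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
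\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Vlasov-Poisson-Boltzmann system with bounded data]{The Vlasov-Poisson-Boltzmann System for Soft Potentials with Bounded Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vlasov-Poisson-Boltzmann system governs a gas of colliding electrons moving in their own electrostatic field. We study it in the whole space, with a uniform ion background, for all cutoff potentials with $-3<\ga\le0$. We consider perturbations of a global Maxwellian that are bounded with a polynomial velocity weight, with a bound of any size, and are small in a weighted energy norm. Each of them generates a unique global solution, which converges to equilibrium. No derivative, Gaussian tail, $L^1$ bound or neutrality is assumed, and the usual decay rates hold under low-frequency conditions of any size. Uniqueness holds for all bounded solutions, without smallness. The main ideas are a velocity weight containing the potential screened at a distance equal to the particle speed, and a twofold use of velocity averaging in the adjoint equation.
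\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem}

The Vlasov-Poisson-Boltzmann (VPB) system is a basic model for a dilute plasma whose particles interact through binary collisions and through the field that they generate. When the ions are frozen into a background of unit density, the distribution $f(t,x,\xi)\ge0$ of electrons with position $x\in\R^3$ and velocity $\xi\in\R^3$ solves
\begin{equation}\label{eq}
\pa_tf+\xi\cdot\na_xf+\na_x\phi\cdot\na_\xi f=Q(f,f),\qquad \Delta_x\phi=\int_{\R^3}f\,d\xi-1,\qquad f|_{t=0}=f_0,
\end{equation}
with $\phi\to0$ as $|x|\to\infty$. With $u=\xi-\xi_*$, $\xi'=\xi-(u\cdot\omega)\omega$ and $\xi_*'=\xi_*+(u\cdot\omega)\omega$, the collision operator is
\[
Q(f,g)=\iint_{\R^3\times\mathbb S^2}|u|^\ga q_0(\theta)\{f(\xi_*')g(\xi')-f(\xi_*)g(\xi)\}\,d\omega d\xi_*,\qquad \cos\theta=\frac{u\cdot\omega}{|u|}.
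\]
Throughout, $-3<\ga\le0$, and Grad's cutoff condition $0<q_0(\theta)\le C|\cos\theta|$ holds almost everywhere. We are interested in the stability of
\[
\FM=(2\pi)^{-3/2}e^{-|\xi|^2/2}.
\]

Guo \cite{G02} proved stability for hard spheres on the torus. Soft potentials in $\R^3$ were first treated by Duan, Yang and Zhao \cite{DYZ}. They take $-2\le\ga<0$ and neutral data, with $\FM^{-1/2}(f_0-\FM)$ small in a Gaussian-weighted $H^N$ space, $N\ge8$, and in a weighted $L^2_\xi(L^1_x)$ space. Xiao, Xiong and Zhao \cite{XXZ} reached $-3<\ga<0$ and $N\ge4$, and removed neutrality. Both proofs control large velocities by the time decay of the field, and so both need the Gaussian weight and the $L^1_x$ bound.

Some of these hypotheses have been relaxed in other settings. Cao, Deng and Li \cite{CDL} allow polynomial tails for $H^2$ data and non-cutoff collisions. For hard spheres, Duan, Ni and Yang \cite{DNY} take small data in $\dot B^{1/2}_{2,\infty}\cap\dot H^N$, $N\ge3$, with no $L^1_x$ bound. There are $L^\infty$ theories in convex domains \cite{CKL,LW,CJ} and, with large amplitudes, for two species on the torus \cite{JWX}. All of these assume derivatives of the data, and use them for uniqueness. Without collisions, a bounded density suffices for uniqueness by Loeper's theorem \cite{Lo}. We know of no such result with collisions.

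In this paper we remove the derivatives, the Gaussian tails, the $L^1_x$ bound and the smallness of the amplitude at the same time, for the whole range of soft potentials.

\subsection{Main results}

Set $f=\FM+g$, $E=\na_x\phi$ and $D_E=\pa_t+\xi\cdot\na_x+E\cdot\na_\xi$. Then \eqref{eq} reads
\begin{equation}\label{vpb}
D_Eg-E\cdot\xi\FM=\FL g+Q(g,g),\qquad E=\na_x\Delta_x^{-1}\int_{\R^3}g\,d\xi,\qquad g|_{t=0}=g_0,
\end{equation}
where $\FL g=Q(\FM,g)+Q(g,\FM)$. Note that $g$ is not divided by $\FM^{1/2}$. Let $E_0$ be the field of $g_0$, let $\|\cdot\|$ be the $L^2$ norm, and put
\[
\br\xi=(1+|\xi|^2)^{1/2},\qquad |g|_{r,m}=\|\br\xi^mg\|_{L^r_\xi},\qquad \|g\|_{r,m}=\|\br\xi^mg\|_{L^r_{x,\xi}}.
\]
Given $\ell\ge20$, a \emph{bounded solution} is a distributional solution of \eqref{vpb} for which $\|g\|_{\infty,\ell}+\|g\|_{2,\ell-12}+\|E\|$ is bounded on compact time intervals.

\begin{theorem}\label{thm.m}
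Let $-3<\ga\le0$. There is $\ell_0$ such that for every $\ell\ge\ell_0$ and every $A>0$ there is $\eps_0>0$ with the following property. If $f_0=\FM+g_0\ge0$ and
\begin{equation}\label{data}
\|g_0\|_{\infty,\ell}\le A,\qquad \|g_0\|_{2,\ell-12}+\|E_0\|\le\eps_0,
\end{equation}
then \eqref{vpb} has a unique global bounded solution. It satisfies $f\ge0$ and
\begin{gather}
\sup_{t\ge0}\|g(t)\|_{\infty,\ell}\le C_0Ae^{C_0A},\label{m1}\\
\sup_{t\ge0}\{\|g(t)\|_{2,\ell-12}+\|E(t)\|\}+\|\na_x^2\phi\|_{L^2_{t,x}}\le C_A\{\|g_0\|_{2,\ell-12}+\|E_0\|\},\label{m2}\\
\lim_{t\to\infty}\{\|g(t)\|_{\infty,\ell-1}+\|g(t)\|_{2,\ell-18}+\|E(t)\|\}=0,\label{m3}
\end{gather}
with $C_0$ independent of $A$. Suppose in addition that, for some $0<s\le3/2$,
\begin{equation}\label{low}
\sup_{0<\la\le1}\la^{-2s}\int_{|k|\le\la}\{|\hat g_0(k)|_{2,\ell-18}^2+|\hat E_0(k)|^2\}\,dk<\infty,
\end{equation}
where the hat is the Fourier transform in $x$. Then
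\begin{equation}\label{m4}
\|g(t)\|_{2,\ell-18}+\|E(t)\|\le C(1+t)^{-s/2}.
\end{equation}
\end{theorem}

The uniqueness statement comes from the next theorem, in which nothing is small.

\begin{theorem}\label{thm.u}
Let $-3<\ga\le0$, $\ell\ge20$ and $\|g_0\|_{\infty,\ell}+\|g_0\|_{2,\ell-12}+\|E_0\|\le A_0$. Then \eqref{vpb} has a bounded solution on an interval $[0,T]$, with $T>0$ depending on the data only through $A_0$, and $f\ge0$ if $f_0\ge0$. Two bounded solutions with the same data coincide as long as both exist.
\end{theorem}

\begin{remark}
By Sobolev embedding, the data of \cite{DYZ,XXZ} satisfy \eqref{data}. So do discontinuous data, data with vacuum regions or algebraic tails, and data that are not integrable in $x$. If $\br\xi^{\ell-18}g_0\in L^2_\xi(L^1_x)$, then \eqref{low} holds with $s=1/2$. If moreover the density of $g_0$ has zero mean and a finite first moment, it holds with $s=3/2$. Thus \eqref{m4} gives the rates $(1+t)^{-1/4}$ of \cite{XXZ} and $(1+t)^{-3/4}$ of \cite{DYZ}, and the $L^1_x$ norms need not be small.
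\end{remark}

\begin{remark}
We do not estimate derivatives of $g$, which need not exist. For the data of \cite{DYZ,XXZ}, uniqueness identifies our solution with theirs. The exponent $\ell_0$ is not optimized. Hard potentials are not covered, because the proof of Lemma \ref{lem.dual} loses velocity weights when $\ga>0$.
\end{remark}

\subsection{Strategy of the proof}

Write $\FL=-\nu+K$, where $\nu\sim\br\xi^\ga$ is the collision frequency. The macroscopic projection is
\begin{gather*}
\Pi g=\{a+b\cdot\xi+c(|\xi|^2-3)\}\FM,\\
U=(a,b,c)=\int_{\R^3}\Big(1,\xi,\frac{|\xi|^2-3}6\Big)g\,d\xi .
\end{gather*}
The superscripts $<$ and $>$ denote the parts of a function with spatial frequencies $|k|\le1$ and $|k|>1$. We put
\begin{gather*}
h=g-\Pi g^<,\qquad \CD_n=\|h\|_{2,n+\ga/2}^2+\|a\|^2+\|\na_xU^<\|^2,\\
p=\frac{12}{3+\ga},\qquad \mu(t)=\sup_x|g(t,x,\cdot)|_{p,\ell-8}.
\end{gather*}
Assuming a priori that the amplitude is bounded and the energy is small, we show that
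\[
\mu(t)\le CA(1+t)^{-2}+\eta,\qquad \frac d{dt}\CE_n+\ka\CD_n\le C_A(1+t)^{-2}\CE_n,
\]
where $\eta$ is as small as we wish and $\CE_n\sim\|g\|_{2,n}^2+\|E\|^2$. The first bound also gives \eqref{m1}. Theorem \ref{thm.u} and a continuity argument then yield the global solution. Time decay is proved last, and plays no part in the existence proof.

\subsection{Difficulties and ideas}

The first difficulty is that the field changes the weight $\br\xi^n$ at the relative rate $|E|/\br\xi$, which collisions do not control when $\ga<-1$. Guo \cite{G12} cancels such terms by putting $\phi$ into the weight. This leaves an error $\pa_t\phi$, whose low frequencies decay slowly. We use instead the potential screened at distance $\br\xi$. The relative error is then at most $\eta\br\xi^{-3}+C_\eta\CD_n$, and this is harmless for every $\ga>-3$.

Secondly, $\FL$ is not symmetric in polynomially weighted spaces. As in \cite{GMM,Cao}, we use that $K$ is of relative size $1/n$ at large velocities. A single weight, Gaussian on a large ball and polynomial outside, then allows the time-frequency method of \cite{DS,DYZ} to be used without splitting the equation.

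Thirdly, $E$ is not Lipschitz, so the change of variables in the $L^2$--$L^\infty$ method \cite{G10} is not available. We replace it by a stopping time argument, using maximal functions as in \cite{CD}. The Gronwall argument for large amplitudes follows \cite{DHWY,DW}.

Finally, the difference of two solutions has the source $(E_1-E_2)\cdot\na_\xi f_2$, with $f_2$ merely bounded. We therefore need an $H^1$ estimate for the adjoint equation, whose coefficients are only bounded. They enter through velocity averages, which gain half a derivative \cite{GLPS}, and integration along characteristics gains another half. We obtain both gains by the commutator method of \cite{JLT}. They add up to one derivative with a logarithmic loss, which can be absorbed as in Yudovich's theorem \cite{Yu}. The singularity of $|u|^\ga$ forces the two fields to be very close in this estimate, so we join them by many small steps.

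Section \ref{s2} treats the collision operator and Section \ref{s3} the linearized system. Sections \ref{s4} and \ref{s5} contain the nonlinear estimates. Theorem \ref{thm.u} is proved in Section \ref{s6}, which uses only Section \ref{s2}, and Theorem \ref{thm.m} in Section \ref{s7}.

\subsection{Notations}

The letters $C$ and $\ka$ stand for large and small positive constants, and $X\lesssim Y$ means $X\le CY$. The inner products of $L^2_\xi$ and $L^2_{x,\xi}$ are $(\cdot,\cdot)$ and $\br{\cdot,\cdot}$. We write $|g|_2=|g|_{2,0}$, $|g|_\nu=|g|_{2,\ga/2}$ and $[g]=\max_{|\alpha|\le3}|\int\xi^\alpha g\,d\xi|$. Fourier transforms are unitary.

\section{Preliminaries}\label{s2}

\subsection{The collision operator}

We use the parametrization $\xi',\xi_*'=\frac12(\xi+\xi_*)\pm\frac12|u|\sigma$, with $\sigma\in\mathbb S^2$ and $\cos\vth=\sigma\cdot u/|u|$. Then $q_0\,d\omega$ becomes $q_1(\vth)\,d\sigma$ with $0\le q_1\le C$. The gain term is thus bounded by a multiple of the symmetric expression
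\[
\CQ(f,g)=\iint|u|^\ga|f(\xi_*')g(\xi')|\,d\sigma d\xi_*.
\]
Carleman's formula, see \cite{Vi}, states that
\begin{equation}\label{carl}
\CQ(f,g)(\xi)=4\int_{\R^3}\frac{|f(y)|}{|\xi-y|}\int_{z\perp\xi-y}(|\xi-y|^2+|z|^2)^{\frac{\ga-1}2}|g(\xi+z)|\,dzdy.
\end{equation}

\begin{lemma}\label{lem.pt}
For $\ell\ge6$ we have $|Kg|\lesssim|g|_{p,4}$ and
\begin{equation}\label{Qinf}
|Q(f,g)|\le C_\ell\br\xi^{\ga-\ell}\{|f|_{p,4}|g|_{\infty,\ell}+|g|_{p,4}|f|_{\infty,\ell}\}.
\end{equation}
If $\ell$ is large enough, then
\begin{equation}\label{Kinf}
|Kg|\le\nu\br\xi^{-\ell}\{\tfrac1{16}|g|_{\infty,\ell}+C_\ell|g|_{p,4}\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\frac{3-\ga}2p'<3$, H\"older's inequality gives
\begin{equation}\label{hol}
\int|f(y)||\xi-y|^{-\beta}dy\lesssim\br\xi^{-\beta}|f|_{p,4},\qquad 0\le\beta\le\tfrac{3-\ga}2 .
\end{equation}
With $\beta=-\ga$ this bounds all loss terms. The kernel in \eqref{carl} is at most $4|\xi-y|^{(\ga-3)/2}|z|^{(\ga-1)/2}$, and the last factor is locally integrable on planes. Hence $\CQ(g,\FM)\lesssim|g|_{p,4}$, which proves the first claim.

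One of $|\xi'|,|\xi_*'|$ is at least $|\xi|/\sqrt2$. By symmetry it suffices, for \eqref{Qinf}, to treat the part of \eqref{carl} where $|\xi+z|\ge|\xi|/\sqrt2$. There $\br{\xi+z}\gtrsim\br\xi+|z|$, and
\[
\int_{\R^2}|z|^{\frac{\ga-1}2}(\br\xi+|z|)^{-\ell}dz=C_\ell\br\xi^{\frac{\ga+3}2-\ell}.
\]
Together with \eqref{hol} this gives \eqref{Qinf}.

Now take $f=\FM$ and $g=\br\cdot^{-\ell}$ in \eqref{carl}. The part $|y|>|\xi|^{1/2}$ decays faster than any power of $|\xi|$. For $|y|\le|\xi|^{1/2}$, the kernel is at most $4|\xi-y|^{\ga-2}$, and the plane of integration has distance $d$ from the origin with $d^2\ge|\xi|^2-|\xi|$. The integral of $g$ over that plane is $2\pi\br d^{2-\ell}/(\ell-2)$. Therefore
\[
\limsup_{|\xi|\to\infty}\br\xi^{\ell-\ga}\CQ(\FM,\br\cdot^{-\ell})\le\frac{8\pi}{\ell-2}.
\]
This proves \eqref{Kinf} for large $|\xi|$. For bounded $\xi$ it follows from the first claim.
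\end{proof}

The next lemma is a form of Young's inequality for the gain term, cf.\ \cite{ACG}.

\begin{lemma}
Let $\Phi\ge0$ and $c_\Phi=\int_0^\pi\Phi(\vth)\cos^{-3/2}(\vth/2)\sin\vth\,d\vth$; note that $c_1<\infty$. Then
\begin{gather}
\Big\|\int\Phi(\vth)h(\xi')\,d\sigma\Big\|_{L^2_\xi}\le2\pi c_\Phi|h|_2\quad\text{for each }\xi_*,\label{ang}\\
\iiint\Phi(\vth)|u|^\ga|f(\xi_*)g(\xi)h(\xi')|\,d\sigma d\xi d\xi_*\lesssim c_\Phi|f|_{p,4}|g|_\nu|h|_\nu.\label{tri}
\end{gather}
For $m\ge4$,
\begin{gather}
|Q(f,g)|_{2,m-\ga/2}+|Q(g,f)|_{2,m-\ga/2}\le C_m|f|_{p,m+4}|g|_{2,m+\ga/2},\label{Q2}\\
|Q(f,g)|_{1,m}\le C_m|f|_{2,m+2}|g|_{2,m+2}.\label{Q1}
\end{gather}
\end{lemma}

\begin{proof}
We have $|\xi'-\xi_*|=|u|\cos(\vth/2)$. For fixed $\vth$, the azimuthal mean of $h(\xi')$ is thus a dilation about $\xi_*$ composed with a circular mean on $\mathbb S^2$, and the latter is an $L^2$ contraction. Minkowski's inequality gives \eqref{ang}. For \eqref{tri}, use $|u|^\ga\le|u|^{\ga/2}|\xi'-\xi_*|^{\ga/2}$, then \eqref{ang}, the Cauchy-Schwarz inequality in $\xi_*$, and \eqref{hol}.

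The gain terms in \eqref{Q2} follow by duality from \eqref{tri} and $\br{\xi'}\le\br\xi\br{\xi_*}$. The loss term $g(|\cdot|^\ga*f)$ is bounded by \eqref{hol}. For $f(|\cdot|^\ga*g)$, let $1/q=1/2-1/p$. Since $|\cdot|^\ga\in L^{p'}+L^\infty$, we have $\|\br\xi^{-5/2}(|\cdot|^\ga*g)\|_{L^q}\lesssim|g|_2+|g|_{1,0}$, and H\"older's inequality concludes. Finally, \eqref{Q1} follows from $\br{\xi'}\le\br\xi\br{\xi_*}$ and $|\cdot|^\ga\in L^1+L^\infty$.
\end{proof}

We recall the coercivity estimate, see \cite{G03,DYZ}: for $\FM^{-1/2}g\in L^2_\xi$,
\begin{equation}\label{coer}
-(\FL g,\FM^{-1}g)\ge\ka|\FM^{-1/2}(I-\Pi)g|_\nu^2.
\end{equation}
For $n\ge10$ and $R\ge n$, let $w$ be the continuous function which equals $\FM^{-1/2}$ for $\br\xi\le R$ and is a constant multiple of $\br\xi^n$ for $\br\xi\ge R$. Then $w\le\FM^{-1/2}$, and $\|\br\xi^8w^{-1}1_{\br\xi\ge R}\|_{L^2}\to0$ as $R\to\infty$, uniformly in $n$. Consequently, with $C$ independent of $n$ and $R$,
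\begin{equation}\label{mom}
[h]+[\xi h]+[\FL h]\le C|wh|_\nu,\qquad |w\Pi h|_\nu\le C[h].
\end{equation}

\begin{lemma}\label{lem.co}
There is $\ka_0>0$ with the following property. Given $\tau\in(0,1)$, for all large $n$ and then all large $R$,
\begin{gather}
-\Re(\FL h,w^2h)\ge\ka_0|w(I-\Pi)h|_\nu^2-\tau|wh|_\nu^2,\label{co1}\\
\int\br\xi^3|\FM w^2-1||h|\,d\xi\le\tau|wh|_\nu.\label{co2}
\end{gather}
\end{lemma}

\begin{proof}
Inequality \eqref{co2} follows from $|\FM w^2-1|\le1_{\br\xi\ge R}$. Put $V=wh$. We compare $(\FL h,w^2h)$ with $(\FL(\FM^{1/2}V),\FM^{-1/2}V)$.

The kernel of $K$ is bounded by a multiple of the kernel $\mathbf k(\xi,\xi')$ of the operator $g\mapsto\CQ(\FM,g)+\FM(|\cdot|^\ga*g)$, $g\ge0$. This kernel satisfies $\mathbf k(\xi,\xi')\FM(\xi')=\mathbf k(\xi',\xi)\FM(\xi)$. On the set $\mathcal O=\{\br\xi\le\br{\xi'},\ \br{\xi'}\ge R\}$,
\[
\frac{\FM^{-1/2}(\xi)}{\FM^{-1/2}(\xi')}\le\frac{w(\xi)}{w(\xi')}\le\varrho(\xi,\xi'):=\Big(\frac{\max\{\br\xi,\sqrt{2n}\}}{\br{\xi'}}\Big)^n\le1 .
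\]
On the same set, the symmetry of $\mathbf k$ gives
\[
\mathbf k(\xi',\xi)\frac{w(\xi')}{w(\xi)}\le\mathbf k(\xi',\xi)\frac{\FM^{-1/2}(\xi')}{\FM^{-1/2}(\xi)}\le\mathbf k(\xi,\xi')\varrho(\xi,\xi').
\]
The kernels of the two quadratic forms agree when $\br\xi,\br{\xi'}\le R$. So the forms differ by at most $C\iint_{\mathcal O}\mathbf k\varrho|V(\xi)V(\xi')|$.

The second part of $\mathbf k$ contributes at most $C_nR^{-1}|V|_\nu^2$, by Schur's test. The first part contributes at most
\[
\iiint_{\br\xi\ge R}|u|^\ga\FM(\xi_*)\min\{1,\varrho(\xi',\xi)\}|V(\xi)V(\xi')|\,d\sigma d\xi d\xi_*.
\]
By \eqref{tri}, the region $|\xi_*|>\sqrt R$ gives $o(1)|V|_\nu^2$ as $R\to\infty$. Elsewhere, the inequality $\br{\xi'}\le\br\xi\cos(\vth/2)+1+2|\xi_*|$ shows that the minimum is at most
\[
\Phi(\vth)=\min\{1,(\cos(\vth/2)+3R^{-1/2})^n\}.
\]
As $R\to\infty$, $c_\Phi\to4/(n+\frac12)$. Hence \eqref{tri} and \eqref{coer} give
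\[
-\Re(\FL h,w^2h)\ge\ka|V-\FM^{-1/2}\Pi(\FM^{1/2}V)|_\nu^2-(C/n+o(1))|V|_\nu^2 .
\]
For a collision invariant $\pi$, the functions $\pi(\FM^{1/2}-w^{-1})$ and $\pi(\FM^{1/2}-\FM w)$ are bounded by $|\pi|w^{-1}1_{\br\xi\ge R}$. Therefore $|\FM^{-1/2}\Pi(\FM^{1/2}V)-w\Pi h|_\nu=o(1)|V|_\nu$, and \eqref{co1} follows.
\end{proof}

\subsection{Characteristics and moments}

If $a\in L^2\cap L^\infty$ and $E=\na\Delta^{-1}a$, then
\begin{gather}
\|E\|_{L^\infty}\lesssim\||x|^{-2}*|a|\|_{L^\infty}\lesssim\|a\|^{2/3}\|a\|_{L^\infty}^{1/3},\qquad \|E\|_{L^6}\lesssim\|\na E\|=\|a\|,\label{E1}\\
|E(x)-E(y)|\lesssim\|a\|_{L^2\cap L^\infty}|x-y|(1+\log^+|x-y|^{-1}).\label{E2}
\end{gather}
For such fields the characteristics $\dot x=\xi$, $\dot\xi=E(t,x)$ are unique, and their flow preserves measure. By \cite{DL}, an $L^\infty_tL^2$ solution of $D_EF=G$ with $G\in L^1_tL^2$ is given by integration along the flow. In particular it is continuous in $L^2$ and obeys the chain rule. The solutions built in Section \ref{s6} are Borel functions that satisfy the equation along every characteristic, and we read their $L^\infty$ norms as suprema.

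Consider the linearized system with a source,
\begin{equation}\label{lin}
\pa_tg+\xi\cdot\na_xg-E\cdot\xi\FM=\FL g+G,\qquad E=\na\Delta^{-1}a,\qquad\int G\,d\xi=0 .
\end{equation}
Let $\Theta(g)=\int(\xi\otimes\xi-\frac13|\xi|^2I)g\,d\xi$ and $\Lambda(g)=\frac1{10}\int(|\xi|^2-5)\xi g\,d\xi$. Both vanish on $\Pi g$. With $\mathsf r=(\FL-\xi\cdot\na_x)(I-\Pi)g+G$, taking moments gives
\begin{equation}\label{fluid}
\begin{gathered}
\pa_ta+\dv b=0,\qquad \pa_tb+\na(a+2c)+\dv\Theta(g)=E+\textstyle\int\xi G\,d\xi,\\
\pa_tc+\tfrac13\dv b+\tfrac53\dv\Lambda(g)=\tfrac16\textstyle\int|\xi|^2G\,d\xi,\\
\pa_t\Theta(g)+\na b+(\na b)^T-\tfrac23(\dv b)I=\Theta(\mathsf r),\qquad \pa_t\Lambda(g)+\na c=\Lambda(\mathsf r).
\end{gathered}
\end{equation}

\section{Estimates for the evolution operator}\label{s3}

\begin{lemma}\label{lem.ly}
There is $n_0\ge10$ such that for $n\ge n_0$ and a suitable $R$ the following holds. For $k\ne0$ there is a quadratic form $\CE^k\sim|w\hat g|_2^2+|\hat E|^2$ such that solutions of \eqref{lin} satisfy
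\begin{equation}\label{ly}
\pa_t\CE^k+\ka\CD^k\le2\Re(\hat G,w^2\hat h)+2\cdot1_{|k|\le1}\Re(\hat G,\FM^{-1}\Pi\hat g)+C[\hat G]^2,
\end{equation}
where $\CD^k=|w\hat h|_\nu^2+|\hat a|^2+|k|^2\br k^{-2}|\hat U|^2$. The constants do not depend on $k$.
\end{lemma}

\begin{proof}
Until the last line, all constants are independent of $\tau$, $n$ and $R$. Put
\[
\CE^k_0=|w\hat h|_2^2+1_{|k|\le1}|\FM^{-1/2}\Pi\hat g|_2^2+|\hat E|^2,
\]
and note that $\frac12\pa_t|\hat E|^2=-\Re(\hat E\cdot\xi\FM,\FM^{-1}\hat g)$.

\medskip\noindent{\bf Step 1.} For $|k|>1$ we have $\hat h=\hat g$, $|\hat E|\le|\hat a|$, and
\[
\tfrac12\pa_t\CE_0^k=\Re(\FL\hat h+\hat G,w^2\hat h)+\Re(\hat E\cdot\xi\FM,(w^2-\FM^{-1})\hat h).
\]
For $|k|\le1$ we have $\hat h=(I-\Pi)\hat g$, and
\[
\pa_t\hat h+i\xi\cdot k\hat h=\FL\hat h+\hat G-i\xi\cdot k\Pi\hat g+\Pi(i\xi\cdot k\hat g-\hat G).
\]
Moreover $\frac12\pa_t(|\FM^{-1/2}\Pi\hat g|_2^2+|\hat E|^2)=\Re(i\xi\cdot k\Pi\hat g,\FM^{-1}\hat h)+\Re(\hat G,\FM^{-1}\Pi\hat g)$. Since $\Pi\hat h=0$, it follows that
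\begin{multline*}
\tfrac12\pa_t\CE_0^k=\Re(\FL\hat h+\hat G,w^2\hat h)+\Re(\hat G,\FM^{-1}\Pi\hat g)\\
+\Re\big(\Pi(i\xi\cdot k\hat g-\hat G)-i\xi\cdot k\Pi\hat g,(w^2-\FM^{-1})\hat h\big).
\end{multline*}
In both cases, Lemma \ref{lem.co} and \eqref{mom} bound $\pa_t\CE_0^k+2\ka_0|w(I-\Pi)\hat g|_\nu^2$ by $C\tau\CD^k$ plus the right side of \eqref{ly}.

\medskip\noindent{\bf Step 2.} As in \cite{DS,DYZ}, let
\[
\CE^k_{\rm int}=\br k^{-2}\Re\{(\Theta(\hat g)\mid ik\otimes\hat b)+(\Lambda(\hat g)\mid ik\hat c)+\ka_1(\hat b\mid ik\hat a)\},
\]
where $(\cdot\mid\cdot)$ is the Hermitian product. We differentiate the braces using \eqref{fluid}. The three terms produce at most $-|k|^2|\hat b|^2$, $-|k|^2|\hat c|^2$ and $-\ka_1\br k^2|\hat a|^2$. With $e=|w(I-\Pi)\hat g|_\nu$, the remaining terms are bounded by
\[
C\ka_1|k|^2(|\hat b|^2+|\hat a||\hat c|)+C(\br ke+[\hat G])(|k||\hat U|+|\hat a|+\br ke).
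\]
For small $\ka_1$ this gives
\[
\pa_t\CE_{\rm int}^k+\ka(|\hat a|^2+|k|^2\br k^{-2}|\hat U|^2)\le Ce^2+C[\hat G]^2 .
\]
Also $|\CE^k_{\rm int}|\le C\CE_0^k$ and $|w\hat h|_\nu\le Ce+C|k|\br k^{-1}|\hat U|$. We take $\CE^k=\CE_0^k+\ka_2\CE_{\rm int}^k$ with $\ka_2$ small, and then fix $\tau$ small.
\end{proof}

The nonlinear terms are not square integrable in $\xi$ at a fixed frequency, so we need a bound for rough sources. Let $H^{-j}_m$ be the space of sums $\sum_{|\beta|\le j}\pa_\xi^\beta G_\beta$, with norm $\inf\sum|G_\beta|_{2,m}$. Translation invariance of $Q$ gives
\begin{equation}\label{leib}
\FL\pa_\xi^\beta z=\sum_{\alpha\le\beta}(-1)^{|\beta-\alpha|}\binom\beta\alpha\pa_\xi^\alpha\{Q(\pa_\xi^{\beta-\alpha}\FM,z)+Q(z,\pa_\xi^{\beta-\alpha}\FM)\}.
\end{equation}
By \eqref{Q2}, $\FL$ is therefore bounded on $H^{-j}_m$. So the generator $\FB_k$ of \eqref{lin} at frequency $k$ defines a strongly continuous semigroup on this space.

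\begin{lemma}\label{lem.sg}
Put $[y]_k=[y]+|k|^{-1}|\int y\,d\xi|$. For $0<|k|\le1$, $t\ge0$ and $j=0,1,2$,
\[
[e^{t\FB_k}G]_k\lesssim\|G\|_{H^{-j}_{n_0+6j}}+|k|^{-1}\Big|\int G\,d\xi\Big|.
\]
\end{lemma}

\begin{proof}
The case $j=0$ follows from Lemma \ref{lem.ly}. By induction it suffices to treat $G=\pa_\xi^\beta G_\beta$ with $|\beta|=j$. Let $z=e^{t(\FL-\Pi-i\xi\cdot k)}G_\beta$. By Lemma \ref{lem.co} with $\tau$ small, $\pa_t|wz|_2^2+\ka|wz|_\nu^2\le0$ for every $n\ge n_0$. Since $|z|_{2,n}\le|z|_{2,n-3/2}^{4/5}|z|_{2,n+6}^{1/5}$, this gives
\[
|z(t)|_{2,n}\lesssim(1+t)^{-2}|G_\beta|_{2,n+6}.
\]
The function $y=e^{t\FB_k}G-\pa_\xi^\beta z$ vanishes at $t=0$ and solves $\pa_ty-\FB_ky=\tilde G$, where
\[
\tilde G=(\FL-i\xi\cdot k)\pa_\xi^\beta z-\pa_\xi^\beta(\FL-i\xi\cdot k)z+\pa_\xi^\beta\Pi z .
\]
By \eqref{leib}, $\|\tilde G\|_{H^{-(j-1)}_n}\lesssim|z|_{2,n}$. Also $|\int\tilde G\,d\xi|=|k\cdot\int\xi\pa_\xi^\beta z\,d\xi|\lesssim|k||z|_{2,n}$. Take $n=n_0+6(j-1)$. Duhamel's formula and the induction hypothesis bound $[y]_k$, and $[\pa_\xi^\beta z]_k\lesssim|z|_{2,n}$.
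\end{proof}

\section{Estimate on nonlinear terms}\label{s4}

Fix $\ell\ge n_0+32$ so large that \eqref{Kinf} holds, and let $n\in\{\ell-12,\ell-18\}$. In this section and the next, $g$ is a bounded solution on $[0,T]$ with $\|g_0\|_{\infty,\ell}\le A$ and
\begin{equation}\label{apa}
\|g(t)\|_{\infty,\ell}\le X_*,\qquad\|g(t)\|_{2,\ell-12}^2+\|E(t)\|^2+\int_0^t\CD_{\ell-12}\,ds\le\delta^2 .
\end{equation}
Constants $C$ do not depend on $X_*$ or $T$. We write $o(1)$ for quantities that tend to $0$ with $\delta$, uniformly in $T$, when all other parameters are fixed. By \eqref{E1}, $\|E\|_{L^\infty}=o(1)$.

\subsection{Estimate on $E\cdot\na_\xi g$}

Let $\CY_r(x)=e^{-|x|/r}/(4\pi|x|)$ and define
\[
Z(t,x,\xi)=\br\xi^{-2}\phi_{\br\xi}(t,x),\qquad\phi_r=-\CY_r*a .
\]

\begin{lemma}\label{lem.Z}
We have $|Z|\lesssim\|a\|$. For every $\eta>0$, if $\delta$ is small,
\[
\big|D_EZ-\br\xi^{-2}E\cdot\xi\big|\le\eta\br\xi^{-3}+C_{\eta,X_*}\CD_n .
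\]
\end{lemma}

\begin{proof}
By scaling, $\|\CY_r\|=Cr^{1/2}$, while $\|\pa_r\CY_r\|$ and $\|\na(\CY_\infty-\CY_r)\|$ are multiples of $r^{-1/2}$. Hence
\[
|\phi_r|\lesssim r^{1/2}\|a\|,\qquad|\pa_r\phi_r|+|\na\phi_r-E|\lesssim r^{-1/2}\|a\| .
\]
Next, $\pa_t\phi_r=\CY_r*\dv b^<+\na\CY_r*b^>$ and $|\na\CY_r|\lesssim|x|^{-2}$. By \eqref{E1},
\[
|\pa_t\phi_r|\lesssim r^{1/2}\|\na b^<\|+\|b^>\|^{2/3}\|b^>\|_{L^\infty}^{1/3}.
\]
Here $\|b^>\|^2\lesssim\CD_n$ and $\|b^>\|_{L^\infty}\lesssim X_*+\delta$. With $r=\br\xi$, the quantity to be estimated equals
\[
r^{-2}\{\pa_t\phi_r+\xi\cdot(\na\phi_r-E)\}+E\cdot\na_\xi Z .
\]
It is therefore at most $Cr^{-3/2}\CD_n^{1/2}+C_{X_*}r^{-2}\CD_n^{1/3}$. Young's inequality concludes.
\end{proof}

\subsection{Estimate on $\mu(t)$}

Let $(x(s),\xi(s))$ be the characteristic that passes through $(x,\xi)$ at time $t$.

\begin{lemma}\label{lem.disp}
For all $x$, all $0<\tau\le t$, all $R_1>0$ and all Borel sets $O\subset\R^3$,
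\[
\big|\{\xi:|\xi|\le R_1,\ x(t-\tau)\in O\}\big|\lesssim\tau^{-3}|O|+R_1^{3/2}\tau^{1/2}\sup_{t-\tau\le s\le t}\|\na E(s)\| .
\]
\end{lemma}

\begin{proof}
By outer regularity we may take $O$ open. The characteristics of mollified fields converge pointwise, so by Fatou's lemma we may take $E$ smooth in $x$. Recall, see \cite{CD}, that $|E(x)-E(y)|\le|x-y|(m(x)+m(y))$, where $m$ is a constant multiple of the maximal function of $|\na E|$. Thus $\|m\|\lesssim\|\na E\|$. Put $y(s,\xi)=x(t-s)$ and
\[
\Omega_\tau=\Big\{|\xi|\le R_1:\int_0^\tau s\,m(t-s,y(s,\xi))\,ds\le\frac18\Big\}.
\]
Let $\xi_1,\xi_2\in\Omega_\tau$, $d(s)=y(s,\xi_1)-y(s,\xi_2)$ and $d_*=\sup_{0<s\le\tau}|d(s)|/s$. Integrating the equation of motion twice gives $|d(s)/s+\xi_1-\xi_2|\le d_*/4$ for $s\le\tau$. Hence $d_*\le\frac43|\xi_1-\xi_2|$ and $|d(\tau)|\ge\frac23\tau|\xi_1-\xi_2|$. Consequently
\[
\int_{\Omega_\tau}F(y(\tau,\xi))\,d\xi\lesssim\tau^{-3}\int F\,dy\qquad\text{for }F\ge0 .
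\]
With $F=1_O$ this gives the first term. If $|\xi|\le R_1$ and $\xi\notin\Omega_\tau$, then $\int_0^\tau s\,m\,1_{\xi\in\Omega_s}\,ds=\frac18$. Take $F=m^2$ and use the Cauchy-Schwarz inequality. The set of such $\xi$ then has measure at most $C\int_0^\tau s^{-1/2}R_1^{3/2}\|\na E(t-s)\|\,ds$.
\end{proof}

\begin{lemma}\label{lem.mu}
Fix $\tau_1\ge1$. For $0\le t_0\le t\le t_0+\tau_1$,
\begin{equation}\label{mu1}
\mu(t)\le C(1+t-t_0)^{-2}\|g(t_0)\|_{\infty,\ell}+o(1),
\end{equation}
where $o(1)$ depends only on $X_*$, $\tau_1$ and $\sup_{[t_0,t]}\|g\|_{2,4}$, and tends to $0$ with the latter. In particular, for every $\eta>0$, if $\delta$ is small,
\begin{equation}\label{mu2}
\mu(t)\le CA(1+t)^{-2}+\eta\qquad(0\le t\le T).
\end{equation}
\end{lemma}

\begin{proof}
With $\mathsf R=Kg+Q(g,g)+E\cdot\xi\FM$,
\begin{equation}\label{duh}
g(t,x,\xi)=e^{-\int_{t_0}^t\nu}g(t_0,x(t_0),\xi(t_0))+\int_{t_0}^te^{-\int_s^t\nu}\mathsf R(s,x(s),\xi(s))\,ds,
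\end{equation}
where $\nu$ is evaluated along the characteristic. We may assume $\tau_1\|E\|_{L^\infty}\le1$, so that $|\xi(s)-\xi|\le1$. The first term is then at most $C\br\xi^{6-\ell}(1+t-t_0)^{-2}\|g(t_0)\|_{\infty,\ell}$. This gives the first term of \eqref{mu1}.

The velocities $|\xi|>R_1$ contribute at most $CX_*R_1^{-1}$ to $\mu(t)$. For the others, Lemma \ref{lem.pt} gives
\[
|\mathsf R|\lesssim(1+X_*)P(s,x(s))+\|E\|_{L^\infty},\qquad P=|g|_{p,4}.
\]
We have $P\lesssim X_*$ and $|\{x:P(s,x)>\la\}|\le\la^{-p}X_*^{p-2}\|g\|_{2,4}^2$. So for $\tau_0\le t-s\le\tau_1$, Lemma \ref{lem.disp} yields
\[
\int_{|\xi|\le R_1}P(s,x(s))^p\,d\xi\le C\la^pR_1^3+o(1).
\]
For $t-s\le\tau_0$ we use $P\lesssim X_*$. Taking $R_1$ large and then $\tau_0$ and $\la$ small proves \eqref{mu1}. For \eqref{mu2}, choose $\tau_1$ with $CX_*\tau_1^{-2}\le\eta/2$, and take $t_0=\max\{0,t-\tau_1\}$.
\end{proof}

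\subsection{Estimates in $L^2$}

Put $\varsigma=\mu+\|g\|_{2,\ell-12}+\|E\|+\|E\|_{L^\infty}$.

\begin{lemma}\label{lem.nl}
We have
\begin{gather}
\|Q(g,g)\|_{2,n-\ga/2}+\|E\cdot\na_\xi\Pi g^<\|_{2,n-\ga/2}+\|[E\cdot\na_\xi g]\|\lesssim\varsigma\CD_n^{1/2},\label{nl1}\\
\|\pa_t(a^<,c^<)\|+\|\pa_tb^<-E^<\|+\|D_Eh\|_{2,n-\ga/2}\lesssim(1+\varsigma)\CD_n^{1/2}.\label{nl2}
\end{gather}
\end{lemma}

\begin{proof}
By the Bernstein and Sobolev inequalities,
\[
\|U^<\|_{L^3\cap L^\infty}\lesssim\varsigma,\qquad\|U^<\|_{L^6}+\|E\|_{L^6}+\|U^>\|+\|E^>\|\lesssim\CD_n^{1/2}.
\]
Apply \eqref{Q2} to $Q(g,g)=Q(g,h)+Q(h,\Pi g^<)+Q(\Pi g^<,\Pi g^<)$. Integration by parts gives $[E\cdot\na_\xi g]\lesssim|E|(|U^<|+|h|_{2,n+\ga/2})$. This proves \eqref{nl1}. The first two terms of \eqref{nl2} are then bounded by \eqref{fluid}. For the last one, use
\[
D_Eh=\FL h+Q(g,g)+E^>\cdot\xi\FM-(\pa_t\Pi g^<-E^<\cdot\xi\FM)-(\xi\cdot\na_x+E\cdot\na_\xi)\Pi g^<.\qedhere
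\]
\end{proof}

\section{A priori estimates}\label{s5}

\subsection{Construction of $\CE_n$}

\begin{lemma}\label{lem.ee}
If $\delta$ is small, there is $\CE_n\sim\|g\|_{2,n}^2+\|E\|^2$ such that
\begin{equation}\label{ee}
\frac d{dt}\CE_n+\ka\CD_n\le C_A(1+t)^{-2}\CE_n .
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
\CE_n=\int\CE^k\,dk+\iint(e^{-2nZ}-1)w^2h^2\,dxd\xi-2\int|b^<|^2c^<\,dx .
\]
The last two terms are cubic, so the equivalence holds for small $\delta$. The last one is of the type used in \cite{DY}. The solution satisfies \eqref{lin} with $G=Q(g,g)-E\cdot\na_\xi g$.

\medskip\noindent{\bf Step 1.} The chain rule gives
\begin{multline*}
\frac d{dt}\iint e^{-2nZ}w^2h^2=2\br{D_Eh,w^2h}+2\br{D_Eh,(e^{-2nZ}-1)w^2h}\\
+\iint D_E(e^{-2nZ}w^2)h^2 .
\end{multline*}
The first term on the right is the $k$-integral of the expression for $\pa_t|w\hat h|_2^2$ in Lemma \ref{lem.ly}, with one change: in $(\hat G,w^2\hat h)$, the source $G$ is replaced by
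\[
G'=G+E\cdot\na_\xi h=Q(g,g)-E\cdot\na_\xi\Pi g^<.
\]
All other parts of $\CE^k$ are moments, to which \eqref{fluid} applies. The second term is $O(\varsigma(1+\varsigma)\CD_n)$ by \eqref{nl2}.

For the third term, note that $\na_\xi\log w^2=2n\xi\br\xi^{-2}$ when $\br\xi>R$. So Lemma \ref{lem.Z} gives
\[
|D_E(e^{-2nZ}w^2)|\lesssim w^2\{\|E\|_{L^\infty}1_{\br\xi\le R}+\eta\br\xi^{-3}+C_{\eta,X_*}\CD_n\}.
\]
Since $\br\xi^{-3}\le\br\xi^\ga$ and $\|wh\|\lesssim\delta$, this term is at most $(C\eta+o(1))\CD_n$. Finally, \eqref{nl1} gives $|\br{G',w^2h}|+\|[G]\|^2\lesssim\varsigma(1+\varsigma)\CD_n$.

\medskip\noindent{\bf Step 2.} The remaining term of \eqref{ly} is
\[
2\br{G,\FM^{-1}\Pi g^<}=2\int aE\cdot b^<\,dx+4\int(E\cdot b)c^<\,dx .
\]
We use H\"older's inequality with exponents $2,6,3$, together with \eqref{nl2}. The first integral is $O(\varsigma\CD_n)$. In the second we replace $E\cdot b$ by $E^<\cdot b^<$, and then $E^<$ by $\pa_tb^<$. The errors, and also $\int|b^<|^2\pa_tc^<\,dx$, are $O(\varsigma(1+\varsigma)\CD_n)$. Hence
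\[
2\br{G,\FM^{-1}\Pi g^<}=2\frac d{dt}\int|b^<|^2c^<\,dx+O(\varsigma(1+\varsigma)\CD_n).
\]
Since $\int\CD^k\,dk\sim\CD_n$, we have shown that
\[
\frac d{dt}\CE_n+\ka\CD_n\le\{C\varsigma(1+\varsigma)+C\eta+o(1)\}\CD_n .
\]
Now use \eqref{mu2} and $\CD_n\lesssim\CE_n$. Taking $\eta$ and then $\delta$ small gives \eqref{ee}.
\end{proof}

\subsection{Bound on the amplitude}

\begin{lemma}\label{lem.inf}
If $\delta$ is small, then $\|g(t)\|_{\infty,\ell}\le C_0Ae^{C_0A}$, with $C_0\ge1$ independent of $A$, $X_*$ and $T$.
\end{lemma}

\begin{proof}
Along a characteristic, $\frac d{ds}\log\br{\xi(s)}=\br\xi^{-2}E\cdot\xi$. Apply Lemma \ref{lem.Z} with $\eta$ so small that $\ell\eta\br\xi^{-3}\le\nu/2$. By \eqref{apa}, for small $\delta$,
\[
\br{\xi(t)}^\ell\le2\br{\xi(s)}^\ell e^{\frac12\int_s^t\nu}\qquad(0\le s\le t\le T).
\]
Let $X(t)=\sup_{s\le t}\|g(s)\|_{\infty,\ell}$. Insert this bound and Lemma \ref{lem.pt} into \eqref{duh} with $t_0=0$:
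\begin{multline*}
\br\xi^\ell|g(t,x,\xi)|\le2A\\
+2\int_0^te^{-\frac12\int_s^t\nu}\nu(\xi(s))\Big\{\frac{X(s)}{16}+C\mu(s)(1+X(s))+C\|E\|_{L^\infty}\Big\}\,ds .
\end{multline*}
We have $\int_0^te^{-\frac12\int_s^t\nu}\nu\,ds\le2$ and $\nu\le C$. Use \eqref{mu2} with $\eta\le A$ small, and take $\delta$ so small that $\|E\|_{L^\infty}\le A$. Then
\[
X(t)\le CA+\tfrac12X(t)+CA\int_0^t(1+s)^{-2}X(s)\,ds,
\]
and Gronwall's inequality concludes.
\end{proof}

\section{Local existence and uniqueness}\label{s6}

\subsection{The equation with a given field}

Let $\CF$ be the set of curl-free fields $E\in C([0,T];L^2)$ with $E(0)=E_0$ such that $\pa_tE=-\na\Delta^{-1}\dv j$ for some $j$, and
\[
\|E(t)\|,\quad\|\dv E(t)\|_{L^2\cap L^\infty},\quad\|j(t)\|_{L^2\cap L^\infty}\ \le A_1 .
\]
This set is closed and convex. Take $A_1\ge C(1+A_0)$ with $C$ large, and then $T\le1$ small in terms of $A_1$.

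For $E\in\CF$, consider the first equation of \eqref{vpb} with this given field, integrated along characteristics. The weights change by at most a factor $2$ along them. By \eqref{Qinf} and \eqref{Q2}, $\FL$ and $Q$ are bounded for the norm $\|\cdot\|_{\infty,\ell}+\|\cdot\|_{2,\ell-12}$. So the contraction principle gives a solution $g[E]$ of norm at most $C(1+A_0)$. By Gronwall's inequality it is the only solution for which this norm is bounded. If $f_0\ge0$, the negative part of $f$ obeys a linear Gronwall inequality in $\|\cdot\|_{\infty,\ell}$, since the negative part of the gain term is at most $C\CQ(f,f_-)$. Hence $f\ge0$.

Let $\Psi(E)=\na\Delta^{-1}\int g[E]\,d\xi$. By conservation of mass, $\Psi$ maps $\CF$ into itself. In the rest of this section, constants may depend on $A_1$.

\begin{lemma}\label{lem.st}
There are $C,\ka>0$ such that for all $E_1,E_2\in\CF$, $t\le T$ and $N\ge8$,
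\[
\|\Psi(E_1)(t)-\Psi(E_2)(t)\|\le C\int_0^te^{CN(t-s)}\|E_1(s)-E_2(s)\|\,ds+Ce^{CNt-\ka N}.
\]
\end{lemma}

The proof occupies the next three subsections.

\subsection{An averaging lemma}

We consider functions of $(t,x,v,\bar v)$, and now take the Fourier transform in $(x,v,\bar v)$, with dual variables $(k,\zeta,\bar\zeta)$. For $\la\ge1$ and $0<\eps\le1/8$, put
\begin{gather*}
\br\zeta_\la=(\la^2+|\zeta|^2)^{1/2},\qquad\rho^2=\br\zeta_\la^2+|\bar\zeta|^2,\qquad\Omega^2=\rho^2+|k|^2,\\
\fq=|k|^2\Omega^{-1-2\eps}\{\eps\br\zeta_\la^{-1}+\la^2\br\zeta_\la^{-3}\}.
\end{gather*}

\begin{lemma}\label{lem.av}
Let $E\in\CF$, or let $E$ be a mollification in $x$ of such a field. Suppose that $F,G\in L^\infty(I;L^2)$ satisfy
\[
\pa_tF+v\cdot\na_xF+E\cdot(\na_v+\na_{\bar v})F=G
\]
on an interval $I$ with endpoint $t_1$. Then for every weight $\varpi=\varpi(\bar\zeta)\ge0$,
\[
\sup_I\int\varpi|\hat F|^2+\int_I\!\int\varpi\fq|\hat F|^2\lesssim\int\varpi|\hat F(t_1)|^2+\frac1\eps\int_I\!\int\varpi|\hat F|^2+\int_I\!\int\varpi|\hat F||\hat G|,
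\]
uniformly in $\la$ and $\eps$. The same holds when the variable $\bar v$ is absent.
\end{lemma}

\begin{proof}
Bounded Fourier multipliers in $\bar v$ commute with the equation. By monotone convergence we may therefore take $\varpi=1$. The supremum is bounded by the $L^2$ identity. For $s_0>0$ let
\[
m=(k\cdot\zeta)\br\zeta_\la^{\eps-1}P(\Omega^2),\qquad P(z)=\int_{s_0}^\infty s^{\eps-1/2}e^{-sz}\,ds .
\]
This symbol decays rapidly. As $s_0\to0$, $P(\Omega^2)$ increases to $\Gamma(\frac12+\eps)\Omega^{-1-2\eps}$, and $|P'(\Omega^2)|\lesssim\Omega^{-3-2\eps}$. Hence $|m|\lesssim1$ and
\begin{align*}
k\cdot\na_\zeta m&=\br\zeta_\la^{\eps-1}P\Big\{|k|^2-(1-\eps)\frac{(k\cdot\zeta)^2}{\br\zeta_\la^2}\Big\}+2(k\cdot\zeta)^2\br\zeta_\la^{\eps-1}P'\\
&\ge\br\zeta_\la^{-1}P|k|^2\{\eps+(1-\eps)\la^2\br\zeta_\la^{-2}\}-C .
\end{align*}
The equation reads $\pa_t\hat F-k\cdot\na_\zeta\hat F=\hat G-i(\zeta+\bar\zeta)\cdot\widehat{EF}$. Therefore
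\[
\frac d{dt}\int m|\hat F|^2+\int(k\cdot\na_\zeta m)|\hat F|^2=2\Re\int m\hat G\overline{\hat F}-2\Re\int im(\zeta+\bar\zeta)\cdot\widehat{EF}\,\overline{\hat F}.
\]
For fixed $(\zeta,\bar\zeta)$, the last term is the quadratic form on $L^2_x$ of the commutator of $m(D_x)$ with $i(\zeta+\bar\zeta)\cdot E$. Let $\Gamma_s$ be the heat kernel. The kernel of $m(D_x)$ is bounded by $\rho^\eps\int_0^\infty s^{\eps-1/2}e^{-s\rho^2}|\na\Gamma_s|\,ds$, and
\[
\int|\na\Gamma_s(x)||x|(1+\log^+|x|^{-1})\,dx\lesssim1+\log^+s^{-1}.
\]
By \eqref{E2} and Schur's test, the commutator has norm at most
\[
C\rho^{1+\eps}\int_0^\infty s^{\eps-1/2}e^{-s\rho^2}(1+\log^+s^{-1})\,ds\lesssim\rho^{-\eps}(1+\log\rho)\lesssim\eps^{-1}.
\]
Integrate over $I$ and let $s_0\to0$.
\end{proof}

\subsection{The adjoint problem}

Fix $N\ge8$. Let $\eps=1/N$, and let $r_0$ be the power of $2$ with $\frac12e^{-N/4}<r_0\le e^{-N/4}$. In this subsection $E_1,E_2\in\CF$ satisfy
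\begin{equation}\label{close}
\|E_1-E_2\|_{L^\infty_{t,x}}\le r_0,
\end{equation}
and $f_i=\FM+g[E_i]$. Note that $|f_i|+|D_{E_i}f_i|\lesssim\br\xi^{-\ell}$.

Let $J=\chi(e^{-N}D_x)$, where $\chi$ is smooth and even, equals $1$ on the unit ball, and is supported in the ball of radius $2$. Put $E^\sharp=JE_1$. The kernel of $J\na^2\Delta^{-1}$ is $O((e^{-N}+|x|)^{-3})$. This fact and \eqref{E2} give
\begin{equation}\label{Es}
|\na_xE^\sharp|+|\pa_tE^\sharp|\lesssim N,\qquad|E_1-E^\sharp|\lesssim Ne^{-N},\qquad|E_2-E^\sharp|\lesssim r_0 .
\end{equation}

Take a smooth partition of unity $\chi_r(u)$, $r=1,\frac12,\frac14,\dots$, with $|\na\chi_r|\lesssim1/r$. Here $\chi_r$ is supported in $r/2\le|u|\le2r$ for $r<1$, and $\chi_1$ in $|u|\ge1/2$. Define
\begin{gather*}
\fa[\psi](\xi,\xi_*)=\int q_1(\vth)\{\psi(\xi')+\psi(\xi_*')-\psi(\xi)-\psi(\xi_*)\}\,d\sigma,\\
S_r\psi=\int\frac{f_1+f_2}2(\xi_*)\chi_r(u)|u|^\ga\fa[\psi]\,d\xi_*,\qquad S=\sum_rS_r,\qquad S^\sharp=\sum_{r\ge r_0}S_r .
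\end{gather*}
Then
\begin{equation}\label{adj}
\br{Q(f_1,f_1)-Q(f_2,f_2),\psi}=\br{f_1-f_2,S\psi}.
\end{equation}
Let $t_1\le T$ and $\|\psi_0\|_{H^1_x}\le1$, and let $\pi$ be one of the functions $1,\xi_1,\xi_2,\xi_3$. We solve backward in time
\begin{equation}\label{dual}
D_{E^\sharp}\psi=-JS^\sharp\psi,\qquad\psi(t_1)=\psi_0(x)\pi(\xi).
\end{equation}
With $\|\cdot\|_*=\|\cdot\|_{2,-4}$, put
\[
\sA(t)=\|\pa_t\psi\|_*+\|\na_x\psi\|_*,\qquad\sB(t)=\|\psi\|_*+\|\na_\xi\psi\|_* .
\]

\begin{lemma}\label{lem.dual}
Problem \eqref{dual} has a solution with
\begin{gather*}
\sB(t)\lesssim e^{CN(t_1-t)},\qquad\|(S-S^\sharp)\psi\|_*\lesssim r_0^{\ga+4}\sB,\\
\int_0^{t_1}\|(I-J)S^\sharp\psi\|_*^2\,dt\lesssim Ne^{CNt_1-N}.
\end{gather*}
\end{lemma}

\begin{proof}
For $i=1,2$ and $\pi_*$ as $\pi$ above, consider the function of $(t,x,\xi,\xi_*)$
\[
H=\br\xi^{-4}(\pi_*f_i)(\xi_*)\chi_r(u)|u|^\ga\fa[\psi]
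\]
and its average $\Sigma_r=\int H\,d\xi_*$. The bounds for $H$ below also hold for $\br{\xi_*}^2H$, because $\ell\ge20$.

\medskip\noindent{\bf Step 1.} We claim that
\begin{equation}\label{H1}
r^{-1}\|H\|+\|\na_\xi H\|\lesssim r^{\ga+3/2}\sB .
\end{equation}
When $\xi$ moves with unit speed, rotate $\sigma$ together with $u/|u|$. Then $q_1$ does not change, and $\xi',\xi_*'$ move with bounded speed. Hence
\[
|\na_\xi\fa[\psi]|\lesssim|\na_\xi\psi(\xi)|+\int|\na_\xi\psi(\xi')|\,d\sigma .
\]
Let $r<1$. For fixed $(u,\sigma)$, the four velocities are translates of $\xi$ by at most $2r$. So $\fa[\psi]$ and $\na_\xi\fa[\psi]$ have weighted $L^2_{x,\xi}$ norms at most $Cr\sB$ and $C\sB$. Integration in $u$ gives \eqref{H1}. For $r=1$, use $\br\xi^{-4}\le\br{\xi'}^{-4}\br{\xi_*}^4$, the bound \eqref{ang}, and $\ga\le0$.

Apply the Cauchy-Schwarz inequality in $\xi_*$, over $|u|\le2r$ if $r<1$ and with the weight $\br{\xi_*}^{-2}$ if $r=1$. We obtain
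\begin{equation}\label{S1}
r^{-1}\|\Sigma_r\|+\|\na_\xi\Sigma_r\|\lesssim r^{\ga+3}\sB .
\end{equation}
This proves the bound for $S-S^\sharp$, and also $\|S^\sharp\psi\|_*+\|\na_\xi S^\sharp\psi\|_*\lesssim\sB$.

The same proof works with the weight $\br\xi^{-3}$. So $JS^\sharp$ is bounded on $H^1_{x,\xi}$ with that weight, and \eqref{dual} has a solution that is continuous in this space. By the equation, $\sA$ is bounded and $\limsup_{t\to t_1}(\sA+\sB)\lesssim1$. Differentiating \eqref{dual} in $\xi$ gives
\begin{equation}\label{B}
\sB(t)^2\lesssim1+\int_t^{t_1}(\sB^2+\sA\sB)\,ds .
\end{equation}

\medskip\noindent{\bf Step 2.} Let $\CT=\pa_t+\xi_*\cdot\na_x+E_i\cdot(\na_{\xi_*}+\na_\xi)$. We claim that
\begin{equation}\label{H2}
\|\CT H\|\lesssim r^{\ga+5/2}(\sA+\sB)\qquad(r\ge r_0).
\end{equation}
The operator $\CT$ annihilates functions of $u$. The terms in which it acts on $\br\xi^{-4}$ or on $\pi_*f_i$ are estimated like $H$. By translation invariance,
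\[
\CT\fa[\psi]=\fa[\pa_t\psi]+\xi_*\cdot\fa[\na_x\psi]+E_i\cdot\fa[\na_\xi\psi].
\]
This settles the case $r=1$. For $r<1$, we use \eqref{dual} to write
\[
\CT\fa[\psi]=\fa[(\xi_*-\cdot)\cdot\na_x\psi]+(E_i-E^\sharp)\cdot\fa[\na_\xi\psi]-\fa[JS^\sharp\psi].
\]
Each term gains a factor $r$. The first does because all four velocities lie within $2r$ of $\xi_*$, the second by \eqref{Es} and $r\ge r_0$, and the third because $\|\na_\xi S^\sharp\psi\|_*\lesssim\sB$. This proves \eqref{H2}.

\medskip\noindent{\bf Step 3.} Let $I=[t,t_1]$ and $\CR(t)=\sup_I\sB^2+\int_I(N\sB^2+\sA\sB)$. We claim that, for $r\ge r_0$,
\begin{equation}\label{S2}
\int_I\!\iint\br k^{1-2\eps}\br{\bar\zeta}|\hat\Sigma_r(k,\bar\zeta)|^2\,dkd\bar\zeta\,ds\lesssim r^{2(\ga+3)}\CR(t).
\end{equation}
Apply Lemma \ref{lem.av} to $H$, with $v=\xi_*$, $\bar v=\xi$, $\la=1/r$ and $\varpi=\br{\bar\zeta}_\la$. Since $\varpi\le r\varpi^2$, the bounds \eqref{H1} and \eqref{H2} give
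\[
\int_I\!\int\varpi\fq|\hat H|^2\lesssim r^{2\ga+4}\CR(t).
\]
We have $\br k^{1-2\eps}\le|k|^2\Omega^{-1-2\eps}+\rho$ and $\la^2\br\zeta_\la^{-3}\rho\lesssim r\varpi$. Also $\la^2\br\zeta_\la^{-3}=r\br{r\zeta}^{-3}$. Using \eqref{H1} once more, we get
\begin{equation}\label{H3}
\int_I\!\int\br k^{1-2\eps}\br{\bar\zeta}_\la\,r\br{r\zeta}^{-3}|\hat H|^2\lesssim r^{2\ga+4}\CR(t).
\end{equation}

For $r<1$ we have $H=H\chi(u/2r)$. So $\hat\Sigma_r(k,\bar\zeta)$ is a constant multiple of $\int r^3\hat\chi(2r\zeta)\hat H(k,\zeta,\bar\zeta-\zeta)\,d\zeta$, and
\[
|\hat\Sigma_r(k,\bar\zeta)|^2\lesssim r^3\int\br{r\zeta}^{-4}|\hat H(k,\zeta,\bar\zeta-\zeta)|^2\,d\zeta .
\]
Since $\br{\bar\zeta}\lesssim\br{\bar\zeta-\zeta}_\la\br{r\zeta}$, \eqref{S2} follows from \eqref{H3}. For $r=1$, apply \eqref{H3} to $\br{\xi_*}^2H$ and use $\br{\xi_*}^{-2}\in H^{3/2}(\R^3)$.

Because $\ga>-3$, the bounds \eqref{S1} and \eqref{S2} can be summed over $r\ge r_0$ by the triangle inequality.

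\medskip\noindent{\bf Step 4.} Let $\pa$ be $\pa_t$ or $\pa_{x_j}$, and put $F=\br\xi^{-4}\pa\psi$. For $\pi_*=1$, integration of $\CT H$ in $\xi_*$ gives
\[
\pa_t\Sigma_r=-\dv_x\int\xi_*H\,d\xi_*-E_i\cdot\na_\xi\Sigma_r+\int\CT H\,d\xi_* .
\]
The last two terms have norm at most $Cr^{\ga+3}(\sA+\sB)$. So, by \eqref{Es}, for every choice of $\pa$,
\[
D_{E^\sharp}F=G_1+\dv_xJ\Sigma,\qquad\|G_1\|\lesssim\sA+N\sB,
\]
where the components of $\Sigma$ are sums of averages $\Sigma_r$ over $r\ge r_0$.

Apply Lemma \ref{lem.av} to $F$ with $v=\xi$, $\la=1$ and no variable $\bar v$. We must bound the integral of $|k||\hat F||\widehat{J\Sigma}|$. The region $|\zeta|\ge\br k$ contributes at most $C\int_I\sA\sB$, by \eqref{S1}. In the remaining region $\Omega\lesssim\br k$. On the support of $J$ we also have $\br k^{4\eps}\lesssim1$, so that $|k|^2/\fq\lesssim N\br k^{1-2\eps}\br\zeta$ there. By \eqref{S2}, this region contributes at most a small multiple of $\int_I\int\fq|\hat F|^2$ plus $CN\CR(t)$. The former is finite, since $\dv_xJ\Sigma\in L^\infty_tL^2$, and can be absorbed. Thus
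\[
\sup_I\sA^2\lesssim1+N\int_I(\sA^2+\sA\sB)\,ds+N\CR(t).
\]
Together with \eqref{B}, this shows that $W(t)=\sup_I(\sA^2+N^2\sB^2)$ satisfies
\[
W(t)\lesssim N^2+N\int_t^{t_1}W\,ds .
\]
Hence $W\lesssim N^2e^{CN(t_1-t)}$. This gives the bound for $\sB$, and $\CR(0)\lesssim Ne^{CNt_1}$. The last claim follows from \eqref{S2}, because $\br k^{2\eps-1}\lesssim e^{-N}$ on the support of $I-J$.
\end{proof}

\subsection{Proof of Lemma \ref{lem.st}}

Assume first \eqref{close}. Test the equation of $f_1-f_2$ with $\psi$ and use \eqref{adj}:
\begin{multline*}
\br{f_1-f_2,\psi}(t_1)=\int_0^{t_1}\br{f_2(E_1-E_2),\na_\xi\psi}\,dt\\
+\int_0^{t_1}\br{f_1-f_2,(E_1-E^\sharp)\cdot\na_\xi\psi+(I-J)S^\sharp\psi+(S-S^\sharp)\psi}\,dt .
\end{multline*}
We have $\|f_1-f_2\|_{2,4}\lesssim1$ and $\|f_2(E_1-E_2)\|_{2,4}\lesssim\|E_1-E_2\|$. By \eqref{Es} and Lemma \ref{lem.dual}, the right side is at most
\begin{equation}\label{step}
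C\int_0^{t_1}e^{CN(t_1-t)}\|E_1-E_2\|\,dt+C(Ne^{-N/2}+r_0^{\ga+4})e^{CNt_1}.
\end{equation}
Varying $\psi_0$ and $\pi$, we see that \eqref{step} bounds the $H^{-1}_x$ norms of the differences of the densities $a$ and of the currents $b$ at time $t_1$. The first controls the high frequencies of $\Psi(E_1)-\Psi(E_2)$. The second controls the low frequencies, through $\pa_t\Psi(E)=-\na\Delta^{-1}\dv b$. Since \eqref{step} increases with $t_1$, it also bounds $\|\Psi(E_1)(t_1)-\Psi(E_2)(t_1)\|$.

In general, divide the segment from $E_1$ to $E_2$, which lies in $\CF$, into at most $C/r_0$ equal steps satisfying \eqref{close}. Add the estimates. The first terms add up to the integral in the statement. The second terms add up to at most $C(Ne^{-N/4}+r_0^{\ga+3})e^{CNt_1}$, and $\ga+3>0$. \qed

\subsection{Proof of Theorem \ref{thm.u}}

Suppose that a bounded function $y\ge0$ satisfies, for all $N\ge8$,
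\begin{equation}\label{yud}
y(t)\le C\int_0^te^{CN(t-s)}y(s)\,ds+Ce^{CNt-\ka N}.
\end{equation}
Gronwall's inequality gives $y(t)\le Ce^{Ct+CNt-\ka N}$. Letting $N\to\infty$, we find $y=0$ on $[0,T_1]$, where $T_1=\min\{T,\ka/2C\}$.

Given two bounded solutions, choose $A_1$ so large that both fields lie in $\CF$. They are fixed points of $\Psi$, so $y=\|E_1-E_2\|$ satisfies \eqref{yud}. The fields, and hence the solutions, agree on $[0,T_1]$. Repeating the argument proves uniqueness.

For existence, let $E^{(0)}=E_0$ and $E^{(m+1)}=\Psi(E^{(m)})$. By Lemma \ref{lem.st} and Fatou's lemma,
\[
y(t)=\limsup_{m,m'\to\infty}\|E^{(m)}(t)-E^{(m')}(t)\|
\]
satisfies \eqref{yud}. The fields are uniformly Lipschitz in time with values in $L^2$, so they converge in $C([0,T_1];L^2)$. Lemma \ref{lem.st} also shows that $\Psi$ is continuous in this space. The limit is therefore a fixed point. \qed

\section{Global existence and time decay}\label{s7}

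We begin with the existence part of Theorem \ref{thm.m}. Take $X_*=2C_0Ae^{C_0A}$, and choose $\delta$ so that Lemmas \ref{lem.ee} and \ref{lem.inf} apply. The quantities $\sup_{s\le t}\|g(s)\|_{\infty,\ell}$, $\|g(t)\|_{2,\ell-12}$ and $\|E(t)\|$ are continuous in $t$. For the first, this is because $\br\xi^\ell g$ is uniformly Lipschitz along characteristics. As long as \eqref{apa} holds, the two lemmas give \eqref{m1} and
\[
\CE_{\ell-12}(t)+\int_0^t\CD_{\ell-12}\,ds\le C_A(\|g_0\|_{2,\ell-12}+\|E_0\|)^2 .
\]
For small $\eps_0$ these bounds are strictly better than \eqref{apa}. By Theorem \ref{thm.u}, the solution is therefore global, unique and nonnegative, and it satisfies \eqref{m1} and \eqref{m2}.

From now on constants may depend on the data. We write $\CE=\CE_{\ell-18}$ and $\CD=\CD_{\ell-12}$. The next lemma removes the quadratic macroscopic terms by a change of unknown. A related use of the balance laws at low frequency appears in \cite{DNY}.

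\begin{lemma}\label{lem.lf}
For almost every $|k|\le1$,
\[
|\hat U(t,k)|+|\hat E(t,k)|\lesssim|\hat g_0(k)|_{2,\ell-18}+|\hat E_0(k)|+1+\int_0^t\{|k|\CE+(\CE\CD)^{1/2}\}\,ds .
\]
\end{lemma}

\begin{proof}
Let $P=b^<\cdot\xi+c^<(|\xi|^2-3)$, $g_1=P\FM$ and
\[
g_2=\{\tfrac12P^2-\tfrac12|b^<|^2-3(c^<)^2-2c^<b^<\cdot\xi\}\FM .
\]
Direct computation gives $\int g_2\,d\xi=0$ and $\int\xi g_2\,d\xi=0$. Expanding $Q(\FM e^{\la P},\FM e^{\la P})=0$ to second order in $\la$ gives $\FL g_2=-Q(g_1,g_1)$. Thus $g-g_2$ solves \eqref{lin} with the same field and the source
\[
G=\{Q(g,g)-Q(g_1,g_1)\}-\na_\xi\cdot(Eg-E^<g_1)-\{\pa_tg_2+E^<\cdot\na_\xi g_1\}-\xi\cdot\na_xg_2,
\]
whose integral in $\xi$ is zero. We estimate $\hat G(k)$ in $H^{-2}_{n_0+12}$.

We have $\|g-g_1\|_{2,n_0+14}+\|E^>\|\lesssim\CD^{1/2}$. Writing $y=(1-\Delta_\xi)(\CY_1*_\xi y)$ shows that $\|y\|_{H^{-2}_m}\lesssim|y|_{1,m}$. So, by \eqref{Q1} and the Cauchy-Schwarz inequality in $x$, the first two terms are $O((\CE\CD)^{1/2})$.

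The third term would vanish if $\pa_tb^<=E^<$ and $\pa_tc^<=0$. It is thus $\FM$ times a polynomial whose coefficients are bilinear in $(b^<,c^<)$ and $(\pa_tb^<-E^<,\pa_tc^<)$. By \eqref{nl2} it is also $O((\CE\CD)^{1/2})$. The fourth term is $O(|k|\CE)$, and $|\hat g_2|_{2,\ell}\lesssim1$. Duhamel's formula and Lemma \ref{lem.sg} conclude.
\end{proof}

\medskip\noindent{\bf End of the proof of Theorem \ref{thm.m}.} We combine Fourier splitting \cite{Sch} with velocity splitting \cite{SG}. For $\la\ge1$, split at $\br\xi^3=\la$ and at $|k|^2=1/\la$. By \eqref{m2},
\[
\CE\lesssim\la\CD_{\ell-18}+\la^{-4}+\int_{|k|^2\le1/\la}(|\hat U|^2+|\hat E|^2)\,dk .
\]
Take $\la=\ka_3(1+t)$ with $\ka_3$ small, and insert this into \eqref{ee}. We estimate the last integral by Lemma \ref{lem.lf}, using that $\CE$ is bounded and $\CD$ is integrable in time. For large $t$ we obtain
\begin{equation}\label{split}
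\frac{d\CE}{dt}+\frac{2\CE}{1+t}\le\frac C{1+t}\Big\{I_0(t)+(1+t)^{-3/2}\Big(1+\int_0^t\CE\,ds\Big)\Big\},
\end{equation}
where
\[
I_0(t)=\int_{\ka_3(1+t)|k|^2\le1}(|\hat g_0|_{2,\ell-18}^2+|\hat E_0|^2)\,dk .
\]
The braces tend to $0$ as $t\to\infty$, and hence so does $\CE$.

It follows from \eqref{mu1}, with $t_0=t-\tau_1$ and $\tau_1$ large, that $\mu(t)\to0$. Then \eqref{duh} shows that $g(t)\to0$ uniformly in $x$ and in $|\xi|\le R_1$, for each $R_1$. For $|\xi|>R_1$ we have $\br\xi^{\ell-1}|g|\le X_*/R_1$. This proves \eqref{m3}.

Under \eqref{low}, $I_0(t)\lesssim(1+t)^{-s}$. If the braces in \eqref{split} are $O((1+t)^{-\beta})$ with $\beta<2$, then so is $\CE$. Starting from $\CE\lesssim1$, we obtain successively the exponents $\min\{s,\frac12\}$, $\min\{s,1\}$, $\min\{s,\frac54\}$ and $s$. This proves \eqref{m4} and completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{ACG} R. Alonso, E. Carneiro and I. M. Gamba, Convolution inequalities for the Boltzmann collision operator, \emph{Comm. Math. Phys.} 298 (2010), 293--322.

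\bibitem{Cao} C. Cao, Cutoff Boltzmann equation with polynomial decay near Maxwellian, \emph{J. Funct. Anal.} 283 (2022).

\bibitem{CDL} C. Cao, D. Deng and X. Li, The Vlasov-Poisson-Boltzmann/Landau system with polynomial perturbation near Maxwellian, arXiv:2111.05569.

\bibitem{CKL} Y. Cao, C. Kim and D. Lee, Global strong solutions of the Vlasov-Poisson-Boltzmann system in bounded domains, \emph{Arch. Ration. Mech. Anal.} 233 (2019), 1027--1130.

\bibitem{CJ} H. Chen and J. Jin, Stationary Vlasov-Poisson-Boltzmann system in a convex domain, arXiv:2606.04960.

\bibitem{CD} G. Crippa and C. De Lellis, Estimates and regularity results for the DiPerna-Lions flow, \emph{J. Reine Angew. Math.} 616 (2008), 15--46.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{DHWY} R.-J. Duan, F. Huang, Y. Wang and T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, \emph{Arch. Ration. Mech. Anal.} 225 (2017), 375--424.

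\bibitem{DNY} R.-J. Duan, J. Ni and T. Yang, Time-periodic solutions of the Vlasov-Poisson-Boltzmann system with a general external force in $\R^3$, arXiv:2608.05637.

\bibitem{DS} R.-J. Duan and R. M. Strain, Optimal time decay of the Vlasov-Poisson-Boltzmann system in $\R^3$, \emph{Arch. Ration. Mech. Anal.} 199 (2011), 291--328.

\bibitem{DW} R.-J. Duan and Y. Wang, The Boltzmann equation with large-amplitude initial data in bounded domains, \emph{Adv. Math.} 343 (2019), 36--109.

\bibitem{DY} R.-J. Duan and T. Yang, Stability of the one-species Vlasov-Poisson-Boltzmann system, \emph{SIAM J. Math. Anal.} 41 (2010), 2353--2387.

\bibitem{DYZ} R.-J. Duan, T. Yang and H.-J. Zhao, The Vlasov-Poisson-Boltzmann system for soft potentials, \emph{Math. Models Methods Appl. Sci.} 23 (2013), 979--1028; arXiv:1112.1453.

\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.

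\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017).

\bibitem{G02} Y. Guo, The Vlasov-Poisson-Boltzmann system near Maxwellians, \emph{Comm. Pure Appl. Math.} 55 (2002), 1104--1135.

\bibitem{G03} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, \emph{Arch. Ration. Mech. Anal.} 169 (2003), 305--353.

\bibitem{G10} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.

\bibitem{G12} Y. Guo, The Vlasov-Poisson-Landau system in a periodic box, \emph{J. Amer. Math. Soc.} 25 (2012), 759--812.

\bibitem{JLT} P.-E. Jabin, H.-Y. Lin and E. Tadmor, Commutator method for averaging lemmas, \emph{Anal. PDE} 15 (2022), 1561--1584.

\bibitem{JWX} Z. Jiang, Y. Wang and H. Xiong, Global well-posedness of Vlasov-Poisson-Boltzmann equations with neutral initial data and small relative entropy, arXiv:2502.08516.

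\bibitem{LW} F. Li and Y. Wang, Global strong solutions to the Vlasov-Poisson-Boltzmann system with soft potential in a bounded domain, arXiv:2111.08946.

\bibitem{Lo} G. Loeper, Uniqueness of the solution to the Vlasov-Poisson system with bounded density, \emph{J. Math. Pures Appl.} 86 (2006), 68--79.

\bibitem{Sch} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, \emph{Arch. Ration. Mech. Anal.} 88 (1985), 209--222.

\bibitem{SG} R. M. Strain and Y. Guo, Almost exponential decay near Maxwellian, \emph{Comm. Partial Differential Equations} 31 (2006), 417--429.

\bibitem{Vi} C. Villani, A review of mathematical topics in collisional kinetic theory, in \emph{Handbook of Mathematical Fluid Dynamics}, Vol. I, North-Holland, 2002, 71--305.

\bibitem{XXZ} Q. Xiao, L. Xiong and H.-J. Zhao, The Vlasov-Poisson-Boltzmann system for the whole range of cutoff soft potentials, \emph{J. Funct. Anal.} 272 (2017), 166--226.

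\bibitem{Yu} V. I. Yudovich, Non-stationary flows of an ideal incompressible fluid, \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
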